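\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ddt}{\partial_{t}}
\newcommand{\ddx}{\partial_{x}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Minimum size and nucleation of dunes:\\
exact results with a non-local wind.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{The size of the smallest dunes is known to scale on the
saturation length $l_{sat}$ of sand transport. We determine it exactly
in the standard continuum model of a sand patch on a firm soil, before
flow separation. Whatever the transport law, no steady two-dimensional
patch is shorter than $L_*=5.5095\,(A/B)\,l_{sat}$, where $A$ and $B$
are the Jackson--Hunt coefficients. This is $0.877$ times the cut-off
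wavelength usually taken as the minimum size. For a flux linear in the
excess shear stress, the bound is reached by a dome, which is also the
fastest and the lightest steady patch. If, in addition, the wind stays
above threshold on the sand, a patch confined to a shorter length
decays exponentially under any supply, in two or three dimensions. The
two-dimensional dynamics then has a free energy, and the dome is its
critical nucleus. We end with open problems.}

\maketitle

%______________________________________________________________________________
\section{Introduction}

Small sandpiles do not survive in the wind, while large dunes travel
for decades. Bagnold \cite{B41} attributed this difference to the
distance over which the sand flux adapts to the wind. Andreotti,
Claudin and Douady \cite{ACD02a} related this saturation length
$l_{sat}$ to the inertia of the grains, and concluded that it is the one
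length controlling dune morphology. In their argument, a pile shorter
than $l_{sat}$ never saturates the flux and is eroded away, so that the
minimum dune length is of order $l_{sat}$. They left open the question
of what makes a patch grow instead.

The scaling has since been confirmed \cite{HDA02,CAC13}. However, direct
measurements give $l_{sat}\simeq 1~m$ \cite{ACP10,L21}, ten times less
than the length of incipient dunes, so the prefactor is essential. It
is at present obtained from the linear stability of an unlimited sand
bed, from local substitutes for the wind law, or from simulations. The
actual problem is harder for two reasons: the wind depends non-locally
on the relief, and the edges of a patch lying on a firm soil are free
boundaries.

Our purpose is to solve this problem with both features retained. We
obtain the exact minimum length, the shape, speed and mass of the
object which reaches it, and a criterion for growth or disappearance.
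To our knowledge, none of these was known for the non-local model. The
analysis concerns domes and sand patches, the precursors of barchans.
Recirculation bubbles and avalanches are not included.

The model and the earlier estimates are recalled in
section~\ref{model}. The minimum length is derived in
section~\ref{length}, and the smallest dome is described in
section~\ref{dome}. Section~\ref{nucleation} deals with nucleation. In
section~\ref{problems}, we collect the results with their conditions of
validity and list what remains to be done.

%______________________________________________________________________________
\section{Mechanisms and previous estimates}
\label{model}

\subsection{Wind over the relief}

Let $h(x,t)\geq0$ be the sand thickness and $g=\ddx h$ the slope. We
denote by $\tau$ the shear stress divided by its value on flat ground.
The theory of Jackson and Hunt \cite{JH75}, in the form given by Kroy
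{\it et al.} \cite{KSH02}, reads
\be
\label{wind}
\tau=1+A\,\Lambda h+B\,g,
\ee
where $A$ and $B$ are positive constants and $\Lambda f$ is the Hilbert
transform of $\ddx f$. The operator $\Lambda$ multiplies each Fourier
mode by $|k|$. In real space it is the principal value
\be
\label{Lambda}
\Lambda f(x)=\frac1\pi\int\frac{f(x)-f(s)}{(x-s)^2}\,ds .
\ee
The associated quadratic form,
\be
\label{K}
K[f]=\int f\Lambda f
=\frac1{2\pi}\iint\frac{(f(x)-f(s))^2}{(x-s)^2}\,dx\,ds,
\ee
is unchanged by a dilation of $x$. Integrals without limits run over
the whole space.

\subsection{Sand transport}

The volume flux $q$ obeys the conservation of matter,
\be
\label{mass}
\ddt h+\ddx q=0,
\ee
and relaxes towards its saturated value over the length
$l\equiv l_{sat}$. The firm soil can receive sand but cannot provide
any, so that \cite{ACD02b}
\be
\label{charge}
l\,\ddx q=
\begin{cases}
q_{sat}(\tau)-q & \text{where } h>0,\\
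\min\left(q_{sat}(\tau)-q,\,0\right) & \text{where } h=0.
\end{cases}
\ee
By a transport law we mean any continuous, non-negative and
non-decreasing function $q_{sat}(\tau)$. We write $Q=q_{sat}(1)$. The
flux far upwind is the supply $q_0$, with $0\leq q_0<Q$.
Equation~(\ref{charge}) keeps $q$ non-negative.

For moderate winds, the aeolian flux is now known to be linear in the
excess shear stress \cite{UH87,MK17}:
\be
\label{linear}
q_{sat}=\Gamma\max(\tau-\tau_{th},0),\qquad
\Gamma=\frac{Q}{1-\tau_{th}},
\ee
where $\tau_{th}<1$ is the threshold. We call this the linear law. A
part of the sand surface where $\tau<\tau_{th}$ is a {\it shadow zone},
and a patch without any is said to be {\it exposed}.

\subsection{Sand patches}
\label{class}

A patch is a non-zero solution whose sand stays in a bounded region
during any bounded time. It may have several pieces. Its length $L$ is
that of the smallest interval containing the sand, its height is
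$H=\max h$, and its mass is $M=\int h$.

We consider patches without kinks. Precisely, for $t>0$ and as long as
the patch exists, $h$ is continuously differentiable, and
$\partial_{xx}h$ and $\partial_{xt}h$ are locally in $L^r$ for some
$r>1$. The curvature may thus diverge at the edges. The initial profile
is attained in the $H^1$ norm. Our dynamical statements hold for every
solution of this class; we do not study the existence of solutions to
the initial value problem.

Three consequences will be used repeatedly. First, $\tau$ is absolutely
continuous in $x$ at almost every time, since the Hilbert transform is
bounded on $L^r$. Second, $g$ and $\ddt h$ vanish on the bare soil, and
$\ddx g$ vanishes almost everywhere on it. In particular $\ddx q=0$ and
$q_{sat}\geq q$ there. Third, equation~(\ref{Lambda}) gives
$\Lambda h<0$ on the bare soil.

\subsection{Previous estimates of the minimum size}

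On an unlimited sand bed, a small undulation of wavenumber $k$ grows if
$|k|<k_c$ \cite{ACD02b}, where
\be
k_c=\frac{B}{A\,l},\qquad \lambda_c=\frac{2\pi}{k_c}.
\ee
This prediction has been tested in the field by L\"u {\it et al.}
\cite{L21}, and $\lambda_c$ is commonly taken as the minimum dune size
\cite{CAC13,L21}.

The work closest to ours is that of Andreotti {\it et al.}
\cite{ACD02b}, who replaced $\Lambda h$ by a term proportional to
$-L\,\partial_{xx}h$. Among the solutions of this local model they
exhibited a cosine dome, with a speed independent of its height, a mass
proportional to $Q-q_0$ and a length equal to the cut-off wavelength.
They argued from the decrease of the mass with $q_0$ that it should be
unstable.

With the non-local wind and a non-linear variant of
equation~(\ref{charge}), the results are numerical. Steady heaps all
have about the same length, of order $\lambda_c$ \cite{KFO05}. They
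either shrink or grow when disturbed \cite{KSH02,FCK08}. The minimum
size of barchans has been computed in the same way \cite{PDH07}.

%______________________________________________________________________________
\section{Minimum length}
\label{length}

\subsection{The wind over a finite patch}

\subsubsection{Eigenmodes of an interval}

On a finite patch, sinusoids must be replaced by the solutions of
$\Lambda\phi=\mu\phi$ on $(-1,1)$ which vanish outside this interval.
We need the following published facts \cite{BK04,KKMS10}. The
eigenfunctions form an orthogonal basis, the eigenvalues are simple,
and the lowest two are
\be
\mu_1=1.15777\ldots,\qquad \mu_2=2.75475\ldots
\ee
The mode $\phi_1$ is even. The mode $\phi_2$ is odd and positive on
$(0,1)$. It is continuous on the line, and its derivative is bounded by
a constant times $(1-x^2)^{-1/2}$ \cite{RS14}.

By dilation, any function $f$ confined to an interval of length $L$
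satisfies
\be
\label{gap1}
K[f]\geq\frac{2\mu_1}{L}\int f^2 .
\ee
The constant $\mu_1$ is known to fix the nucleation length of
frictional ruptures \cite{UR03}. For dunes the relevant function is the
slope, whose integral vanishes, and the constant can then be improved:
\be
\label{gap2}
K[f]\geq\frac{2\mu_2}{L}\int f^2\qquad\text{if}\quad\int f=0 .
\ee

To prove this, take the interval $(-1,1)$. The odd and even parts of
$f$ contribute separately to both sides. The odd part is orthogonal to
$\phi_1$, hence obeys (\ref{gap2}). For the even part, set
$x=\cos\theta$ and expand it as $\sum a_n\sin n\theta$ with $n$ odd.
Glauert's integral of thin aerofoil theory,
\be
\label{glauert}
\Lambda\sin n\theta=n\,\frac{\sin n\theta}{\sin\theta},
\ee
gives $K=\frac\pi2\sum na_n^2$. Moreover
$\int f^2dx\leq\int_0^\pi f^2d\theta=\frac\pi2\sum a_n^2$. Since
$\int f=\pi a_1/2=0$, the sums start at $n=3$. The even part thus obeys
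(\ref{gap2}) with $3$ in place of $\mu_2$, which completes the proof.

\subsubsection{A sum rule}

The saturation lag suggests introducing the shifted profile
\be
w=h+l\,g .
\ee
Let us multiply equation~(\ref{wind}) by $\ddx w=g+l\ddx g$ and
integrate. The terms $\int\ddx w$ and $\int g\,\ddx g$ vanish. So does
$\int g\Lambda h$, because the Hilbert transform is antisymmetric.
After one integration by parts, there remains
\be
\label{sumrule}
\int\tau\,\ddx w=B\int g^2-A\,l\,K[g].
\ee
Applying (\ref{gap2}) to $g$, we obtain for any patch
\be
\label{key}
\int\tau\,\ddx w\leq-B\left(\frac{L_*}{L}-1\right)\int g^2,
\ee
where
\be
\label{Lstar}
L_*=2\mu_2\frac AB\,l=\frac{\mu_2}{\pi}\lambda_c\simeq0.877\,\lambda_c .
\ee

\subsection{Steady patches}

Consider a patch moving at speed $c$ without change of shape, under an
arbitrary transport law. Equation~(\ref{mass}) gives $q=q_0+ch$, and
equation~(\ref{charge}) becomes
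\be
\label{steady}
q_{sat}(\tau)=q_0+c\,w\qquad\text{where } h>0 .
\ee
The speed cannot vanish. Otherwise $q_{sat}<Q$, hence $\tau<1$, on all
the sand, whereas $\int h(\tau-1)=AK[h]>0$.

Let $(x_1,x_2)$ be one piece of the patch. As $w$ vanishes at both
ends, an integration by parts gives
\be
c\int_{x_1}^{x_2}\!\tau\,\ddx w\,dx
=-\int_{\tau(x_1)}^{\tau(x_2)}\!\left(q_{sat}(s)-q_0\right)ds .
\ee
By (\ref{steady}), the last integrand vanishes at both limits. Being
monotonic, it vanishes between them too. Summing over the pieces, we
find that the left hand side of (\ref{key}) is zero. Therefore,
{\it whatever the transport law, the threshold and the supply, a steady
patch has a length $L\geq L_*$}. We show in section~\ref{dome} that
$L_*$ is reached, so that the constant cannot be improved. In
particular, $\lambda_c$ is not a lower bound.

\subsection{Disappearance of short patches}

What happens to a patch whose length stays below some $L_1<L_*$? From
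now on we use the linear law (\ref{linear}). In this subsection the
supply may vary arbitrarily in time.

\subsubsection{Exposed patches}

Applying $1+l\ddx$ to equation~(\ref{mass}) gives $\ddt w+\ddx p=0$,
with $p=q+l\ddx q$. On the sand, $p=q_{sat}$. On the bare soil,
$\ddx w=0$ almost everywhere. The quantity
\be
E=\int w^2=\int\left(h^2+l^2g^2\right)
\ee
thus obeys a balance in which neither the edges nor the supply appear:
\be
\label{balance}
\frac12\frac{dE}{dt}=\int p\,\ddx w=\int q_{sat}(\tau)\,\ddx w .
\ee
For an exposed patch, the right hand side is $\Gamma\int\tau\,\ddx w$.
We bound it with (\ref{key}) and with Poincar\'e's inequality
$\int h^2\leq(L_1/\pi)^2\int g^2$. This yields
\be
\label{decay}
E(t)\leq E(0)\,e^{-2\gamma t},\qquad
\gamma=\Gamma B\,\frac{L_*/L_1-1}{l^2+L_1^2/\pi^2}.
\ee
Since $H^2\leq\int|hg|\leq E/2l$, {\it the height decays exponentially,
whatever the initial shape and the supply}. In order to survive, an
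exposed patch has to spread up to the length $L_*$.

\subsubsection{Three dimensions}

The same length applies to a patch $h(x,y,t)$ of any width, $L$ being
its extent along the wind. The stress perturbation is now
\cite{KSH02}
\be
\widehat{\tau-1}=\frac{|k_x|}{|\vec k|}
\left(A|k_x|+iBk_x\right)\hat h .
\ee
We keep equation~(\ref{charge}) along each wind line. Following the
discussion of reptation in \cite{ACD02a}, we add a downslope flux
$-D\vec\nabla h$, with a constant $D\geq0$. The regularity required
here is that $\ddt h$ and the second space derivatives of $h$ be square
integrable. Then $\ddt w+\ddx p=D\nabla^2w$, and for an exposed patch
the balance (\ref{balance}) becomes
\be
\begin{split}
\frac12\frac{dE}{dt}={}&\Gamma A l\int\frac{|k_x|}{|\vec k|}
\left(k_c-|k_x|\right)|\hat g|^2\frac{d^2k}{4\pi^2}\\
&-D\int|\vec\nabla w|^2 .
\end{split}
\ee
The weight $|k_x|/|\vec k|$ increases with $|k_x|$, while the next
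factor turns from positive to negative at $k_c$. We therefore increase
the integral by replacing the weight with its value at $k_c$, namely
$\omega=k_c/(k_c^2+k_y^2)^{1/2}$.

Each transverse Fourier component of $h$ is confined to a length $L_1$
in $x$. The estimate leading to (\ref{decay}) applies to its real and
imaginary parts, so that
\be
\begin{split}
\frac12\frac{dE}{dt}
&\leq-\int\left(\gamma\omega+Dk_y^2\right)|\hat w|^2\frac{d^2k}{4\pi^2}\\
&\leq-\min\left(\gamma/\sqrt2,\,Dk_c^2\right)E .
\end{split}
\ee
The decay is exponential as soon as $D>0$. For $D=0$, the first line
shows that $E$ still decreases strictly, which excludes steady and
periodic states.

\subsubsection{Patches with shadow zones}

Let us return to two dimensions and allow the wind to fall below
threshold. We can still prove disappearance, but below a smaller
length. Write $q_{sat}=Q+\Gamma f$, with $f=\max(\tau,\tau_{th})-1$.
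The right hand side of (\ref{balance}) is then
$\Gamma\int f(g+l\ddx g)$.

Equation~(\ref{wind}) implies
$(A^2+B^2)\,\ddx g=B\ddx\tau-A\Lambda\tau$. As $f$ is a function of
$\tau$, we have $\int f\ddx\tau=0$. This function has a slope between
$0$ and $1$, so the bilinear version of (\ref{K}) gives
$\int f\Lambda\tau\geq K[f]$. Hence
\be
\int f\,\ddx g\leq-\frac{A}{A^2+B^2}\,K[f].
\ee
The positive part $f_+$ vanishes on the bare soil, where $\tau<1$, and
$K[f_+]\leq K[f]$. Using (\ref{gap1}) for $h$ and for $f_+$, we get
\be
\label{Khf}
AK[h]=\int h(\tau-1)\leq\int hf_+
\leq\frac{L}{2\mu_1}\sqrt{K[h]K[f]} .
\ee
The Cauchy--Schwarz inequality in Fourier space then gives
$\int fg\leq\sqrt{K[f]K[h]}\leq LK[f]/(2\mu_1A)$. Altogether,
\be
\label{Ls}
\frac{dE}{dt}\leq-\frac{\Gamma(L_s-L)}{\mu_1A}K[f],\qquad
L_s=\frac{2\mu_1\,l}{1+B^2/A^2}.
\ee

Suppose that $L\leq L_1<L_s$ at all times. Then $E$ is bounded and
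$K[f]$ is integrable in time. By (\ref{Khf}) and (\ref{gap1}), so is
$\int h^2$. The derivative of $\int h^2$ is $2\int qg$. It is bounded,
because $E$ controls the $L^2$ norms of $g$ and $\tau-1$, and hence
the maximum of $q$ through (\ref{charge}). It follows that
$\int h^2\to0$. Since $H^4\leq\int h^2\int g^2$, the height tends to
zero.

%______________________________________________________________________________
\section{The smallest dome}
\label{dome}

\subsection{Shape}

The supply is now constant. We define
\be
\label{cstar}
c_*=\frac{\Gamma B}{l},\qquad \epsilon=\frac BA,
\ee
and move to the frame travelling at speed $c_*$, with the rescaled
variables
\be
\begin{split}
&X=k_c(x-c_*t),\qquad T=k_cc_*t,\\
&h=\frac{Q-q_0}{c_*}\,u,\qquad q=q_0+(Q-q_0)(u+j).
\end{split}
\ee
The wind law becomes
\be
\label{windscaled}
\Gamma(\tau-\tau_{th})=q_0+(Q-q_0)(1+\Lambda u+\epsilon\,\partial_Xu).
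\ee
For an exposed patch, the terms in $\partial_Xu$ cancel in
equation~(\ref{charge}), and we are left with
\begin{align}
\partial_Tu+\partial_Xj&=0,\label{u}\\
\epsilon\,\partial_Xj+j&=\Lambda u-u+1\qquad\text{where } u>0,\label{j}
\end{align}
with $j=0$ upwind of the patch.

A stationary solution can be built from the second eigenmode. Let
\be
\eta(X)=C_0\int_X^\infty\phi_2(s/\mu_2)\,ds,\qquad C_0>0 .
\ee
This function is even, positive for $|X|<\mu_2$ and zero elsewhere. It
has the regularity of section~\ref{class}, for any $r<2$. Its
derivative satisfies $\Lambda\eta'=\eta'$ on the sand, so that
$\Lambda\eta-\eta$ is constant there. By continuity the constant is
$\Lambda\eta(\mu_2)$, which is negative, and we choose $C_0$ to make it
$-1$. On the bare soil, equation~(\ref{Lambda}) shows that
$\Lambda\eta$ increases with $|X|$. Thus
\be
\label{obstacle}
\Lambda\eta=\eta-1\ \text{ on the sand},\qquad
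\Lambda\eta\geq-1\ \text{ elsewhere}.
\ee
The first relation is equation~(\ref{j}) with $j=0$. The second
ensures that no sand is deposited on the bare soil. By
(\ref{windscaled}), the profile is exposed when
\be
\label{exposed}
\frac{q_0}{Q-q_0}\geq\max_X\left(-\eta-\epsilon\eta'\right).
\ee
For every such supply, $u=\eta$ is an exact solution of the model. This
dome has length $L_*$ and speed $c_*$. With $m=\int\eta$, its height
and mass are
\be
\label{HM}
H_*=\eta(0)\,\frac{Q-q_0}{\Gamma}\,\frac lB,\qquad
M_*=m\,\frac{Q-q_0}{\Gamma}\,\frac{A\,l^2}{B^2}.
\ee

\subsection{Velocity}

Could a steady patch travel at another speed? Let us allow shadow zones
and set $\rho=q_{sat}-\Gamma(\tau-\tau_{th})\geq0$. On the sand,
equation~(\ref{steady}) reads
\be
\Gamma A\Lambda h+l(c_*-c)\,g-ch+Q-q_0+\rho=0 .
\ee
Multiplying it by $h$, then by $g$, and integrating, we get
\begin{align}
\Gamma AK[h]-c\int h^2+(Q-q_0)M&\leq0,\label{virial}\\
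l(c_*-c)\int g^2&=-\int\rho g .
\end{align}
The first relation shows that $c>0$. The function $\rho$ is positive on
the sand only in shadow zones. There $q_{sat}=0$, and (\ref{steady})
gives $clg=-(q_0+ch)<0$. The second relation therefore shows that
{\it a steady patch has a speed $c\leq c_*$, with equality if and only
if it is exposed}. Bagnold's divergence $c\propto1/H$ at small height
is cut off at exactly $c_*$.

\subsection{Uniqueness}

An exposed steady patch thus has $j=0$. It also has $q_0>0$: otherwise
(\ref{steady}) would give $w\geq0$, and $he^{x/l}$ could not return to
zero. The condition $q_{sat}\geq q_0$ on the bare soil then means
$\Lambda u\geq-1$, so that $u$ satisfies both relations
(\ref{obstacle}).

We must still exclude profiles with several humps or several pieces.
We use the method of moving planes \cite{GNN79} in its non-local form
\cite{JW16,CLL17}. For a given $a$, let
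\[
v_a(X)=u(X)-u(2a-X),
\]
and let $P_a$ be the set of points $X>a$ where $v_a>0$. By
(\ref{obstacle}),
\be
\label{sub}
\Lambda v_a(X)\leq v_a(X)\qquad\text{wherever } u(X)>0 .
\ee
As $v_a$ is odd about $a$, equation~(\ref{Lambda}) can be written
\be
\label{fold}
\Lambda v_a(X)=\int_a^\infty\!\left[\frac{v_a(X)-v_a(s)}{(X-s)^2}
+\frac{v_a(X)+v_a(s)}{(X+s-2a)^2}\right]\frac{ds}{\pi}.
\ee
For $X>a$, the bracket is a strictly decreasing function of $v_a(s)$.

Suppose that $P_a$ is not empty, and let $v_a$ reach its maximum over
$P_a$ at $X$. The bracket is then non-negative for all $s$, and at
least $v_a(X)/(X-s)^2$ for $s$ outside $P_a$. Hence
$\Lambda v_a(X)\geq v_a(X)/(\pi|P_a|)$, where $|P_a|$ is the measure of
$P_a$. Comparing with (\ref{sub}), we see that either $P_a$ is empty or
$|P_a|\geq1/\pi$.

Now $P_a$ is empty when $a$ is downwind of the patch, and is not when
$a$ is upwind of it. Let $a_0$ be the smallest value such that $P_a$ is
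empty for all $a\geq a_0$. Assume that $v_{a_0}$ is not identically
zero. It is then strictly negative on the sand downwind of $a_0$,
because at a zero (\ref{fold}) would be positive, contradicting
(\ref{sub}). By dominated convergence, $|P_a|\to0$ as $a\to a_0$. So
$P_a$ is empty for all $a$ near $a_0$, contrary to the definition of
$a_0$.

The profile is therefore symmetric about $a_0$ and non-increasing
downwind of it. It covers a single interval, of half-length $b$. On
this interval $-u'$ is an odd eigenfunction of $\Lambda$, with
eigenvalue $1$, and is non-negative on the downwind half. It cannot be
orthogonal to the dilated mode $\phi_2$, so it is proportional to it
and $b=\mu_2$. {\it Up to a translation, the dome $\eta$ is the only
exposed steady patch.}

\subsection{Mass}

For a non-negative profile $u$ of bounded support, write $\cK=K[u]$,
$\cN=\int u^2$ and $\cM=\int u$, so that $\cM/m=M/M_*$. Multiplying
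(\ref{obstacle}) by $\eta$ shows that the dome has $\cK-\cN=-m$. We
claim that in general
\be
\label{nash}
\cK-\cN\geq-\frac{\cM^2}{m}.
\ee

Suppose first that $u$ is confined to $[-\mu_2,\mu_2]$, and write
$u=(\cM/m)\eta+f$, where $\int f=0$. The cross term in $\cK-\cN$ is
proportional to $\int f(\Lambda\eta-\eta)=-\int f=0$. Therefore
$\cK-\cN=-\cM^2/m+K[f]-\int f^2$, and (\ref{nash}) follows from
(\ref{gap2}).

For the general case, we minimise $\cK-\cN$ over the non-negative
profiles of unit mass confined to a given interval, however long. Since
$|\hat u|\leq1$, splitting the Fourier integral at $|k|=2$ gives
$\cN\leq2/\pi+\cK/2$. Minimising sequences are thus bounded in
$H^{1/2}$, hence compact in $L^2$, and a minimiser exists. Symmetric
decreasing rearrangement preserves $\cM$ and $\cN$ and does not
increase $\cK$ (\cite{LL01}, lemma 7.17). We may therefore take the
minimiser to be even, non-increasing for $X>0$, and positive exactly
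on some interval $(-b,b)$.

Any smooth odd function $f$ supported inside $(-b,b)$ can be added to
it, with a small amplitude of either sign. Minimality then requires
$K[f]\geq\int f^2$. Letting $f$ tend to $\phi_2(X/b)$, we find
$b\leq\mu_2$. The minimiser falls under the first case, and
(\ref{nash}) is proved.

Applying (\ref{nash}) to all the dilations of $u$ gives the equivalent
forms
\be
\label{nash2}
\cK-k\,\cN+\frac{k^2\cM^2}{m}\geq0\quad(k>0),\qquad
\cN^2\leq\frac4m\,\cK\cM^2 .
\ee
This is the analogue, for the operator $\Lambda$, of the sharp Nash
inequality of Carlen and Loss \cite{CL93}, whose proof also combines
rearrangement with an eigenvalue bound.

Let us insert the first form, written for $h$ with $k=c/(\Gamma A)$,
into (\ref{virial}). Every steady patch, with or without shadow zones,
then satisfies
\be
\label{cbounds}
\sqrt{\frac{m\,\Gamma A\,(Q-q_0)}{M}}\leq c\leq c_* .
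\ee
In particular $M\geq M_*$: {\it at a given supply, no steady patch is
lighter than the dome}.

\subsection{Typical values}

The constants follow from the expansion $\phi_2=\sum a_n\sin n\theta$,
with $n$ even and $a_2=1$. By (\ref{glauert}),
\be
na_n=\frac{2\mu_2}{\pi}\sum_{n'}
\left[\frac{a_{n'}}{1-(n-n')^2}-\frac{a_{n'}}{1-(n+n')^2}\right].
\ee
With $X=\mu_2\cos\theta$, the profile is
\be
\eta=\frac{\pi}{2S}\sum_n a_n
\left[\frac{\sin(n-1)\theta}{n-1}-\frac{\sin(n+1)\theta}{n+1}\right].
\ee
The function $\Lambda\eta=\eta-1$ is proportional to
$\sum a_n\cos n\theta$, so its average over $\theta$ vanishes. This
fixes $S=\sum4na_n/(n^2-1)^2$, and $m=\pi^2\mu_2/4S$.

Keeping three terms, the equations for $n=4$ and $n=6$ can be solved by
hand. They give $a_4\simeq-0.244$ and $a_6\simeq0.012$, whence
\be
S\simeq0.872,\qquad m\simeq7.8,\qquad\eta(0)\simeq2.64 .
\ee
For $\epsilon=1/2$, condition (\ref{exposed}) is approximately
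$q_0\geq0.2\,Q$. These truncated values serve only for the estimates of
table~\ref{values}, and no proof depends on them.

\begin{table}[t!]
\caption{Main quantities and their typical values. We use $A=3$,
$B=1.5$ and $l_{sat}=0.95~m$, measured in \cite{L21} to within $20$ to
$35\%$. The last three lines are for the illustrative choice
$\tau_{th}=1/2$ and $q_0=Q/2$.}
\label{values}
\begin{center}
\begin{tabular}{lll}
Cut-off wavelength & $\lambda_c$ & $11.9~m$\\
Minimum length & $L_*$ & $10.5~m$\\
Decay bound with shadow zones & $L_s$ & $1.8~m$\\
Dome height & $H_*$ & $0.42~m$\\
Dome mass (cross section) & $M_*$ & $2.3~m^2$\\
Dome speed & $c_*$ & $Q/(0.32~m)$\\
\end{tabular}
\end{center}
\end{table}

%______________________________________________________________________________
\section{Nucleation}
\label{nucleation}

\subsection{Free energy}

A sand patch is an open system, driven in one direction, and one would
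not expect it to relax any potential. Yet it does, as long as it is
exposed. Consider
\be
\cF=\tfrac12\left(\cK-\cN\right)+\cM .
\ee
Its derivative is $\int(\Lambda u-u+1)\,\partial_Tu$. Only the sand
contributes to this integral, so equations~(\ref{u}) and (\ref{j}) turn
it into $-\int(\epsilon\,\partial_Xj+j)\,\partial_Xj$. The flux $j$ is
zero upwind and equal to $-d\cM/dT$ downwind. Therefore
\be
\label{Htheorem}
\frac{d\cF}{dT}=-\epsilon\int(\partial_Tu)^2
-\frac12\left(\frac{d\cM}{dT}\right)^2 .
\ee
{\it The free energy $\cF$ decreases unless the patch translates
rigidly at the speed $c_*$}, that is, unless it is the dome. In
particular, the shape of an exposed patch cannot oscillate
periodically.

\subsection{The nucleation barrier}

Inequality (\ref{nash}) gives the lowest free energy at a given mass:
\be
\label{barrier}
\cF\geq\frac m2-\frac{(\cM-m)^2}{2m},
\ee
with equality for the multiples of $\eta$. This is a barrier of height
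$m/2$, with the dome at its top.

Take a patch starting below the barrier, with
$\cF(0)=\frac m2(1-\delta^2)$ and $\delta>0$. By (\ref{Htheorem}) and
(\ref{barrier}), it satisfies $|\cM-m|\geq\delta m$ for as long as it
is exposed. Its mass can thus never cross the value $M_*$. This is the
potential well argument of Payne and Sattinger \cite{PS75}. To find the
fate of the patch, we need in addition a lower bound on the
dissipation.

\subsubsection{Two estimates}

Let $R^2=\int(\partial_Xj)^2$ and $J=\max|j|$, so that
$d\cF/dT\leq-\epsilon R^2$. Below, $C$ stands for positive constants
which depend only on $\epsilon$ and $\delta$. We set
$V=\cK-\cN+\cM=2\cF-\cM$. Multiplying (\ref{j}) by $u$ and integrating
gives a first estimate,
\be
\label{est1}
|V|\leq\epsilon R\sqrt{\cN}+\cM J .
\ee

The second estimate expresses that $j$ cannot build up without
dissipation. Let $X_1$ be the first point where $|j|$ reaches
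$\min(J,\frac12)$. Let $\chi$ be a smooth step of fixed shape,
decreasing from $1$ at $X_1-1$ to $0$ at $X_1$. Integrating $\chi$
times equation~(\ref{j}) over the sand $\Omega$, we get
\be
\int_\Omega\chi(1-j)
=\int_\Omega\chi\left(\epsilon\,\partial_Xj+u-\Lambda u\right).
\ee
On the right, the first term equals $-\epsilon\int j\chi'$ and is at
most $\epsilon/2$. The second is at most $\cM$. Since $\Lambda u<0$ on
the bare soil, the third is at most
$-\int\chi\Lambda u=-\int u\Lambda\chi\leq C\cM$. On the left,
$1-j\geq\frac12$ wherever $\chi>0$.

The sand upwind of $X_1$ therefore covers a total length of at most
$C(1+\cM)$. As $j$ varies only on the sand, the Cauchy--Schwarz
inequality gives
\be
\label{est2}
\min\left(J,\tfrac12\right)^2\leq C\,(1+\cM)\,R^2 .
\ee

\subsubsection{Light patches}

Suppose that $\cM\leq(1-\delta)m$. Then (\ref{nash}) gives
$V\geq\delta\cM$, hence $\cM\leq2\cF$ and $V\geq\delta\cF$. Inequality
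(\ref{nash2}) with $k=2$ gives $\cN\leq\cK/2+2\cM$, so that
$\cK=2\cF-2\cM+\cN\leq2\cF+\cK/2$. Thus $\cK\leq4\cF$ and, by
(\ref{nash2}) again, $\cN\leq C\cF^{3/2}$.

If $J\leq\delta/2$, estimate (\ref{est1}) gives
$V/2\leq\epsilon R\sqrt{\cN}$, hence $R^2\geq C\sqrt{\cF}$. If
$J>\delta/2$, estimate (\ref{est2}) gives $R^2\geq C$, which implies
the same bound because $\cF\leq m/2$. In both cases
\be
\frac{d\cF}{dT}\leq-C\sqrt{\cF}.
\ee
The free energy, and with it the mass, reaches zero in a finite time.

\subsubsection{Heavy patches}

Suppose now that $\cM\geq(1+\delta)m$. Then
$-V\geq\cM-m\geq2\delta'\cM$, with $\delta'=\delta/(2+2\delta)$. In
particular $\cK\leq\cN$, and (\ref{nash2}) gives $\cN\leq4\cM^2/m$.
Estimate (\ref{est1}) becomes
\be
2\delta'\leq\frac{2\epsilon}{\sqrt m}\,R+J .
\ee
Either $R\geq C$, or $J\geq\delta'$ and (\ref{est2}) applies. In both
cases $d\cF/dT\leq-C/\cM$. The mass grows at most linearly in time,
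since $dM/dt\leq q_0$. The time integral of $1/\cM$ therefore diverges
and $\cF\to-\infty$. By (\ref{barrier}), $\cM\to\infty$.

\subsection{Nucleation criterion}

We have thus obtained the following alternative, for a patch which
starts with $\cF<m/2$ and does not develop a shadow zone. {\it If
$M<M_*$, it disappears in a finite time. If $M>M_*$, its mass tends to
infinity.}

Neither constant can be improved. The dome itself, which neither grows
nor shrinks, has $\cF=m/2$. The profile $\alpha\eta$ has $M=\alpha M_*$
and $\delta=|\alpha-1|$, so the criterion applies to it for every
positive $\alpha\neq1$. The dome is therefore a critical nucleus. This
gives a proof, for the present model, of the instability inferred in
\cite{ACD02b,KSH02}.

%______________________________________________________________________________
\section{Conclusion: open problems}
\label{problems}

\subsection{Field observations}

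The estimate $L\sim l_{sat}$ of \cite{ACD02a} and its successor
$L\simeq\lambda_c$ are replaced by the sharp bound
$L\geq5.5095\,(A/B)\,l_{sat}$. For steady two-dimensional patches, it
holds under any transport law. With the linear law it is reached by a
dome, which also has the largest speed and the smallest mass of all
steady patches. For exposed patches, the same length bounds the range
of exponential decay, in two and three dimensions. In two dimensions,
the dome also sets the nucleation barrier.

The value $L_*\simeq10~m$ of table~\ref{values} involves no adjusted
parameter. It is consistent with the size of the incipient patches
reported in southern Morocco \cite{ACD02a}. This is only a comparison
of orders of magnitude, as the parameters come from another site and
their uncertainty exceeds the gap between $L_*$ and $\lambda_c$. Two
predictions do not involve $A$, $B$ or $l_{sat}$ and would allow a
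sharper test: $L_*/\lambda_c=0.877$ and $c_*H_*\simeq2.64\,(Q-q_0)$.

Patches of metre size do grow on some gravel plains and moist beaches.
Rambert {\it et al.} \cite{R25} explain them by the larger transport
capacity of a consolidated bed. Our results confirm that some such
additional mechanism is needed. Within
equations~(\ref{wind})--(\ref{linear}), no choice of shape or supply
can sustain an exposed patch of that size.

\subsection{Dune modelling}

Several questions remain. The first is the existence and regularity of
time-dependent solutions, which we have assumed. The second concerns
shadow zones. The bounds on steady patches include them, but the
balance (\ref{Htheorem}) does not, and in their presence we have proved
disappearance only below $L_s$. We do not know the optimal length in
that case, nor the fate of patches starting above the barrier.

The model itself has limits. We have taken $A$, $B$ and $l_{sat}$ to be
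constant, and the linear wind law (\ref{wind}) is accurate only for
gentle slopes. The dome is therefore best described when $q_0$ is close
to $Q$, a limit in which it flattens without changing its length or its
speed. Finally, a barchan has horns and a recirculation bubble. Does a
critical nucleus exist in three dimensions, and what is its width? At
what mass does a growing patch acquire a slip face? Answering these
questions would connect the smallest dome to the smallest barchan.

\begin{thebibliography}{99}

\bibitem{B41} R.A. Bagnold, {\it The physics of blown sand and desert
dunes} (Methuen, London, 1941).

\bibitem{ACD02a} B. Andreotti, P. Claudin, S. Douady, Selection of dune
shapes and velocities. Part 1, Eur. Phys. J. B {\bf 28}, 321 (2002).

\bibitem{HDA02} P. Hersen, S. Douady, B. Andreotti, Phys. Rev. Lett.
{\bf 89}, 264301 (2002).

\bibitem{CAC13} F. Charru, B. Andreotti, P. Claudin, Annu. Rev. Fluid
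Mech. {\bf 45}, 469 (2013).

\bibitem{ACP10} B. Andreotti, P. Claudin, O. Pouliquen, Geomorphology
{\bf 123}, 343 (2010).

\bibitem{L21} P. L\"u {\it et al.}, Direct validation of dune
instability theory, Proc. Natl. Acad. Sci. USA {\bf 118}, e2024105118
(2021).

\bibitem{JH75} P.S. Jackson, J.C.R. Hunt, Q. J. R. Meteorol. Soc.
{\bf 101}, 929 (1975).

\bibitem{KSH02} K. Kroy, G. Sauermann, H.J. Herrmann, Minimal model for
aeolian sand dunes, Phys. Rev. E {\bf 66}, 031302 (2002). Their
coefficient $B$ is our $B/A$.

\bibitem{ACD02b} B. Andreotti, P. Claudin, S. Douady, Selection of dune
shapes and velocities. Part 2, Eur. Phys. J. B {\bf 28}, 341 (2002).

\bibitem{UH87} J.E. Ungar, P.K. Haff, Sedimentology {\bf 34}, 289
(1987).

\bibitem{MK17} R.L. Martin, J.F. Kok, Sci. Adv. {\bf 3}, e1602569
(2017).

\bibitem{KFO05} K. Kroy, S. Fischer, B. Obermayer, J. Phys.: Condens.
Matter {\bf 17}, S1229 (2005); arXiv:cond-mat/0501152.

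\bibitem{FCK08} S. Fischer, M.E. Cates, K. Kroy, Phys. Rev. E {\bf 77},
031302 (2008).

\bibitem{PDH07} E.J.R. Parteli, O. Dur\'an, H.J. Herrmann, Phys. Rev. E
{\bf 75}, 011301 (2007).

\bibitem{BK04} R. Ba\~nuelos, T. Kulczycki, The Cauchy process and the
Steklov problem, J. Funct. Anal. {\bf 211}, 355 (2004).

\bibitem{KKMS10} T. Kulczycki, M. Kwa\'snicki, J. Ma{\l}ecki, A. Stos,
Proc. London Math. Soc. {\bf 101}, 589 (2010); arXiv:0906.3113.

\bibitem{RS14} X. Ros-Oton, J. Serra, J. Math. Pures Appl. {\bf 101},
275 (2014).

\bibitem{UR03} K. Uenishi, J.R. Rice, J. Geophys. Res. {\bf 108}, 2042
(2003).

\bibitem{GNN79} B. Gidas, W.-M. Ni, L. Nirenberg, Commun. Math. Phys.
{\bf 68}, 209 (1979).

\bibitem{JW16} S. Jarohs, T. Weth, Ann. Mat. Pura Appl. {\bf 195}, 273
(2016).

\bibitem{CLL17} W. Chen, C. Li, Y. Li, Adv. Math. {\bf 308}, 404
(2017).

\bibitem{LL01} E.H. Lieb, M. Loss, {\it Analysis}, 2nd edn. (American
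Mathematical Society, Providence, 2001).

\bibitem{CL93} E.A. Carlen, M. Loss, Sharp constant in Nash's
inequality, Int. Math. Res. Not. {\bf 1993}, 213 (1993).

\bibitem{PS75} L.E. Payne, D.H. Sattinger, Israel J. Math. {\bf 22},
273 (1975).

\bibitem{R25} C. Rambert {\it et al.}, Modeling the dynamics of aeolian
meter-scale bedforms induced by bed heterogeneities, Proc. Natl. Acad.
Sci. USA {\bf 122} (2025).

\end{thebibliography}

\end{document}
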